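# A Short Proof of the Consistency and Asymptotic Normality of the Empirical Saddlepoint Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holcblat and Sowell proved that the empirical saddlepoint (ESP) estimator exists, is strongly consistent and is asymptotically normal. We give a short, self-contained proof of their theorem. We compare the value of the ESP objective at the estimator with its value at two other points, so the variance term of the objective is never differentiated. As a result, asymptotic normality holds under the assumptions already used for consistency: the moment function needs one continuous derivative instead of three. The same expansions give the limit laws of the ESP test statistics.

## 1. Introduction

Saddlepoint approximations entered statistics with Daniels (1954). Field (1982) derived one for solutions to estimating equations, and Ronchetti and Welsh (1994) studied its empirical version, the ESP approximation. Holcblat and Sowell (2019, 2022), henceforth HS, use the maximizer $\hat\theta_T$ of this approximation as a point estimator. Their setting is an i.i.d. sample $(X_t)_{t=1}^T$ and $m$ moment conditions
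$$\mathbb E\,\psi(X_1,\theta_0)=0,\qquad \theta_0\in\Theta\subset\mathbf R^m .$$

The main theorem of HS says that $\hat\theta_T$ exists, is strongly consistent, and has the same normal limit as the method-of-moments estimator. Their proof takes twenty-three lemmas. Most of the work arises because the objective contains the log-determinant of a tilted sandwich matrix, which they differentiate twice in order to expand the first-order conditions.

We avoid the first-order conditions for $\theta$ altogether. The objective is the sum of an exponential tilting (ET) term, with weight $T$, and the log-determinant, with weight one. Comparing $\hat\theta_T$ with $\theta_0$ gives consistency. We then compare $\hat\theta_T$ with the root of the linearized empirical moment conditions. Both points tend to $\theta_0$, so their log-determinants have the same limit and cancel. What remains shows that $\hat\theta_T$ solves the empirical moment conditions up to $o_{\mathbb P}(T^{-1/2})$, and normality follows.

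Comparison arguments of this kind are classical. Section 5 identifies the ones we borrow.

## 2. Finite-sample analysis

This section fixes the notation and records two exact identities for the ET term.

### 2.1. The ESP approximation

Put $\psi_t(\theta):=\psi(X_t,\theta)$ and $\bar\psi_T(\theta):=\frac1T\sum_{t=1}^T\psi_t(\theta)$. For $(\theta,\tau)\in\Theta\times\mathbf R^m$, define
$$F_T:=\frac1T\sum_{t=1}^T e^{\tau'\psi_t(\theta)},\qquad
V_T:=\frac1T\sum_{t=1}^T e^{\tau'\psi_t(\theta)}\psi_t(\theta)\psi_t(\theta)',\qquad
M_T:=\frac1T\sum_{t=1}^T e^{\tau'\psi_t(\theta)}\frac{\partial\psi_t(\theta)}{\partial\theta'} .$$
The tilting equation is
$$\frac{\partial F_T(\theta,\tau)}{\partial\tau}=\frac1T\sum_{t=1}^T e^{\tau'\psi_t(\theta)}\psi_t(\theta)=0. \tag{1}$$

Call $\theta$ *$T$-regular* if (1) has a solution $\tau_T(\theta)$ at which $V_T$ and $M_T$ are invertible. The vectors $\psi_t(\theta)$ then span $\mathbf R^m$, so the Hessian $V_T(\theta,\cdot)$ of $F_T(\theta,\cdot)$ is positive definite everywhere. Hence $\tau_T(\theta)$ is the only solution of (1), and the only minimizer of $F_T(\theta,\cdot)$.

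At a $T$-regular point, evaluate $F_T,V_T,M_T$ at $(\theta,\tau_T(\theta))$ and put
$$K_T(\theta):=-\ln F_T,\qquad \Sigma_T(\theta):=F_T\,M_T^{-1}V_T(M_T')^{-1},\qquad D_T(\theta):=\ln\det\Sigma_T(\theta).$$
The matrix $\Sigma_T$ is the tilted sandwich matrix of HS, with the factor $F_T$ coming from the normalization of their weights. The ESP approximation is
$$\hat f_T(\theta):=\Big(\frac{T}{2\pi}\Big)^{m/2}e^{-Q_T(\theta)/2},\qquad Q_T(\theta):=2T\,K_T(\theta)+D_T(\theta). \tag{2}$$

Suppose that every $\theta\in\Theta$ is $T$-regular and that the $\psi_t$ are $C^1$ near $\Theta$. The implicit function theorem applied to (1), together with uniqueness, then shows that $\tau_T$ is continuous on $\Theta$. Thus so is $Q_T$.

### 2.2. The ET term as a quadratic form

Let $\theta$ be $T$-regular and $\tau=\tau_T(\theta)$. The function $F_T(\theta,\cdot)$ has gradient zero at $\tau$. At the origin it has value $1$ and gradient $\bar\psi_T(\theta)$. Taylor's formula between these two points gives
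$$\bar\psi_T(\theta)=-\Big[\int_0^1V_T(\theta,s\tau)\,ds\Big]\tau,\qquad
1-F_T(\theta,\tau)=\tau'\Big[\int_0^1 s\,V_T(\theta,s\tau)\,ds\Big]\tau. \tag{3}$$

## 3. Asymptotic properties

The assumptions are those of HS and are restated in Appendix A. The proofs are in Appendix B. Write
$$M_0:=\mathbb E\,\frac{\partial\psi_1(\theta_0)}{\partial\theta'},\qquad V_0:=\mathbb E[\psi_1(\theta_0)\psi_1(\theta_0)'],\qquad \Sigma_0:=M_0^{-1}V_0(M_0')^{-1}.$$

### 3.1. Existence, consistency and asymptotic normality

**Theorem 1.** *Let Assumption 1 hold. Then, $\mathbb P$-a.s. for $T$ large enough, $\hat f_T$ is defined and continuous on $\Theta$ and has a maximizer $\hat\theta_T$, which can be chosen measurably. For any such choice, as $T\to\infty$,*

*(i) $\hat\theta_T\to\theta_0$ $\mathbb P$-a.s.;*

*(ii) $\sqrt T(\hat\theta_T-\theta_0)=-M_0^{-1}\sqrt T\,\bar\psi_T(\theta_0)+o_{\mathbb P}(1)\xrightarrow{D}\mathcal N(0,\Sigma_0)$.*

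This is Theorem 1 of HS, except that they also require Assumption 2 for part (ii).

### 3.2. More on inference

The expansions behind Theorem 1 also yield the second theorem of HS. Consider the hypothesis $\mathrm H_0: r(\theta_0)=0$, where $r:\Theta\to\mathbf R^q$ has Jacobian $R(\theta)$. Let $\check\theta_T$ be a measurable maximizer of $\hat f_T$ subject to $r(\theta)=0$. Its multiplier $\check\gamma_T$ is defined by
$$\frac1T\frac{\partial\ln\hat f_T(\check\theta_T)}{\partial\theta}+R(\check\theta_T)'\check\gamma_T=0 .$$
Given symmetric matrices $\hat\Sigma_T\to\Sigma_0$ and $\hat V_T\to V_0$ in probability, put
$$\begin{aligned}
\mathrm{Wald}_T&:=T\,r(\hat\theta_T)'[R(\hat\theta_T)\hat\Sigma_TR(\hat\theta_T)']^{-1}r(\hat\theta_T), &
\mathrm{ALR}_T&:=2\ln[\hat f_T(\hat\theta_T)/\hat f_T(\check\theta_T)],\\
\mathrm{LM}_T&:=T\,\check\gamma_T'R(\check\theta_T)\hat\Sigma_TR(\check\theta_T)'\check\gamma_T, &
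\mathrm{ET}_T&:=T\,\tau_T(\check\theta_T)'\hat V_T\,\tau_T(\check\theta_T).
\end{aligned}$$

**Theorem 2.** *Under Assumptions 1 and 3 and $\mathrm H_0$, the statistics $\mathrm{Wald}_T$, $\mathrm{ALR}_T$ and $\mathrm{ET}_T$ converge in distribution to $\chi^2_q$. If Assumption 2 also holds, so does $\mathrm{LM}_T$.*

## 4. Example

Dropping Assumption 2 enlarges the class of models covered. Let $X_1\sim\mathcal N(\theta_0,1)$ and $\Theta=[\theta_0-1,\theta_0+1]$, and take
$$\psi(x,\theta)=\frac{x-\theta}{1+|x-\theta|},\qquad \frac{\partial\psi(x,\theta)}{\partial\theta}=-\frac1{(1+|x-\theta|)^2}.$$
Both functions are bounded and continuous, and the derivative is negative. By symmetry, $\theta_0$ is therefore the only zero of $\mathbb E\,\psi(X_1,\cdot)$.

With $c:=\mathbb P(X_1\ge\theta_0+2)$, we have $\mathbb E\,e^{\tau\psi(X_1,\theta)}\ge c\,e^{|\tau|/2}$ for all $\theta\in\Theta$. So a minimizer $\tau(\theta)$ exists and satisfies $|\tau(\theta)|\le 2\ln(1/c)$, and Assumption 1 follows. Assumption 2 fails because $\psi(X_1,\cdot)$ has no second derivative at $X_1$, which falls in any given neighborhood of $\theta_0$ with positive probability.

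## 5. Connection to the literature and further research directions

The closest work is HS, which builds on Sowell (2009). We know of no other proof of their theorem. Our numbering and comparisons refer to the 2019 arXiv version, and we have not examined the detailed proofs that accompany the journal version.

The decomposition (2) is due to HS. For consistency, they use ten lemmas, which rely on hemicontinuous correspondences, Berge's maximum theorem and Kumagai's implicit function theorem. We work along convergent sequences, so we need neither the continuity of the population tilting parameter nor the compactness of its graph. For normality, they use thirteen more lemmas, three of which list forty-eight integrability bounds. Their Remark 2 notes that a variant of this argument would need only two derivatives of $\psi$. Here that part is replaced by the identities (3) and one comparison.

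The ingredients of our proof are known:

- The consistency argument is of the type of Wald (1949), applied to the ET criterion as in Kitamura and Stutzer (1997) and HS.
- Minimizing over a ball in $\tau$ and then invoking convexity follows Schennach (2007, proof of Theorem 10), as HS also do.
- The comparison with the root of the linearized moment conditions comes from Pakes and Pollard (1989, Theorem 3.3). See also Newey and McFadden (1994, Section 7) on near-maximizers.
- Newey and Smith (2004) bound sample moments through the value of an empirical-likelihood-type criterion.
- The projection argument for Theorem 2 goes back to Chernoff (1954).

Our contribution is to combine these so that only the continuous convergence of $D_T$ is needed for Theorem 1. We retain the exponential moment condition and the just-identification of HS. Relaxing either is a natural next step.

## Appendix A. Definitions and assumptions

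We write $|\cdot|$ for the Euclidean norm and $A^\epsilon$ for the open $\epsilon$-neighborhood of a set $A$. The functions $F,V,M$ of $(\theta,\tau)$ are the expectations of $F_T,V_T,M_T$.

**Assumption 1.** For some $\epsilon,\epsilon_{\mathbf T}>0$:

(a) The $X_t$ are i.i.d. random vectors on a complete probability space.

(b) $\psi(\cdot,\theta)$ is Borel for each $\theta\in\Theta^\epsilon$, and $\psi(X_1,\cdot)$ is a.s. $C^1$ on $\Theta^\epsilon$.

(c) $\theta_0$ is interior to $\Theta$ and is the only zero of $\mathbb E\,\psi_1(\cdot)$ in $\Theta$.

(d) $\Theta\subset\mathbf R^m$ is compact, and each $\theta\in\Theta$ admits a $\tau(\theta)$ with $\mathbb E[e^{\tau(\theta)'\psi_1(\theta)}\psi_1(\theta)]=0$.

(e) $\mathbb E\sup_{(\theta,\tau)\in\mathbf S^\epsilon}e^{2\tau'\psi_1(\theta)}<\infty$, where $\mathbf S:=\{(\theta,\tau):\theta\in\Theta,\ |\tau-\tau(\theta)|\le\epsilon_{\mathbf T}\}$.

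(f) $\mathbb E\sup_{\theta\in\Theta}|\partial\psi_1(\theta)/\partial\theta'|^2<\infty$.

(g) $\mathbb E\sup_{\theta\in\Theta^\epsilon}|\psi_1(\theta)\psi_1(\theta)'|^2<\infty$.

(h) $V(\theta,\tau(\theta))$ and $M(\theta,\tau(\theta))$ are invertible for all $\theta\in\Theta$.

The population counterparts of $K_T$ and $D_T$ are
$$K(\theta):=-\ln F,\qquad D(\theta):=\ln\det[F\,M^{-1}V(M')^{-1}],$$
with $F,V,M$ evaluated at $(\theta,\tau(\theta))$. Both are finite under Assumption 1.

The next two assumptions are used only in Theorem 2.

**Assumption 2.** On a neighborhood $N\subset\Theta$ of $\theta_0$, $\psi(X_1,\cdot)$ is a.s. $C^3$. It and its derivatives up to order three are bounded on $N$ by a random variable $b(X_1)$ such that
$$\mathbb E\Big[\sup_{(\theta,\tau)\in\mathbf S,\ \theta\in N}e^{k_1\tau'\psi_1(\theta)}\,b(X_1)^{k_2}\Big]<\infty,\qquad k_1\in\{1,2\},\quad k_2\in\{1,2,3,4\}.$$

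**Assumption 3.** The function $r$ is $C^1$, and $R(\theta_0)$ has rank $q$.

## Appendix B. Proofs

Assumption 1 is in force throughout. Besides textbook calculus and limit theorems, we use two facts from Jennrich (1969, Theorem 2 and Lemma 2). In both, $C$ is a nonempty compact subset of a Euclidean space.

**(J1)** If $g(x,u)$ is measurable in $x$, $g(X_1,\cdot)$ is a.s. continuous on $C$, and $\mathbb E\sup_{u\in C}|g(X_1,u)|<\infty$, then a.s. $\frac1T\sum_t g(X_t,\cdot)$ converges uniformly on $C$ to the continuous function $\mathbb E\,g(X_1,\cdot)$.

**(J2)** A real function of $(\omega,u)$ that is measurable in $\omega$ and continuous in $u\in C$ has a measurable minimizer over $C$.

Quantities that are defined a.s. only for large $T$ are given fixed arbitrary values where they are undefined.

### B.1. Proof of Theorem 1(i): Existence and consistency

*Core of the proof.* Work on the probability-one event $\Omega_0$ of Lemma 1 below.

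Suppose that, for infinitely many $T$, some $\theta_T\in\Theta$ is not $T$-regular. A convergent subsequence of these points contradicts Lemma 1(iii). Thus, for large $T$, all points of $\Theta$ are $T$-regular. By Section 2.1, $Q_T$ is then continuous on $\Theta$, so it has a minimizer $\hat\theta_T$. Lemma 2 provides a measurable choice.

Let $\hat\theta_T\to\theta$ along a subsequence. Divide the inequality $Q_T(\hat\theta_T)\le Q_T(\theta_0)$ by $2T$. Lemma 1(iii) gives $K(\theta)\le K(\theta_0)$ in the limit, so $\theta=\theta_0$ by Lemma 1(i). Since $\Theta$ is compact, $\hat\theta_T\to\theta_0$. ∎

**Lemma 1 (Limits along convergent sequences).** *Let $U:=\mathbf S^\epsilon\cap(\Theta\times\mathbf R^m)$.*

*(i) For each $\theta\in\Theta$, $\tau(\theta)$ is the unique minimizer of $F(\theta,\cdot)$. Moreover, $\tau(\theta_0)=0$, and $K(\theta)>0=K(\theta_0)$ for $\theta\ne\theta_0$.*

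*(ii) $F,V,M$ are continuous on $U$. On an event $\Omega_0$ of probability one, all $\psi_t$ are $C^1$, $\bar\psi_T(\theta_0)\to0$, and $(F_T,V_T,M_T)\to(F,V,M)$ uniformly on compact subsets of $U$.*

*(iii) On $\Omega_0$, let $\theta_T\to\theta$ in $\Theta$, possibly along a subsequence. Then $\theta_T$ is $T$-regular for large $T$, and*
$$\tau_T(\theta_T)\to\tau(\theta),\qquad K_T(\theta_T)\to K(\theta),\qquad D_T(\theta_T)\to D(\theta).$$

*Proof.* (i) Let $\tau\neq\tau(\theta)$ and $Y:=(\tau-\tau(\theta))'\psi_1(\theta)$. By Assumption 1(h), $Y$ is not a.s. zero. Since $e^y>1+y$ for $y\ne0$, Assumption 1(d) gives
$$F(\theta,\tau)=\mathbb E[e^{\tau(\theta)'\psi_1(\theta)}e^Y]>\mathbb E[e^{\tau(\theta)'\psi_1(\theta)}(1+Y)]=F(\theta,\tau(\theta)).$$
At $\theta_0$, we have $F(\theta_0,\tau)\ge1+\tau'\mathbb E\,\psi_1(\theta_0)=F(\theta_0,0)$ for all $\tau$. Hence $\tau(\theta_0)=0$ and $K(\theta_0)=0$. If $\theta\ne\theta_0$, then $\tau(\theta)\neq0$ by Assumption 1(c)–(d), so $F(\theta,\tau(\theta))<F(\theta,0)=1$.

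(ii) By the Cauchy–Schwarz inequality and Assumption 1(e)–(g), the summands of $F_T,V_T,M_T$ have integrable suprema over $U$. The set $U$ is relatively open in $\Theta\times\mathbf R^m$, so it is covered by the relative interiors of countably many compact subsets of $U$. Apply (J1) on each of these, and the strong law of large numbers to $\bar\psi_T(\theta_0)$.

(iii) Let $B$ be the closed ball of radius $\epsilon/2$ centered at $\tau(\theta)$. The set $\{\vartheta\in\Theta:|\vartheta-\theta|\le\epsilon/2\}\times B$ is a compact subset of $U$. By (ii), $F_T(\theta_T,\cdot)\to F(\theta,\cdot)$ uniformly on $B$.

Let $\sigma_T$ minimize $F_T(\theta_T,\cdot)$ over $B$. Every cluster point of $(\sigma_T)$ minimizes $F(\theta,\cdot)$ over $B$, so $\sigma_T\to\tau(\theta)$ by (i). For large $T$, $\sigma_T$ is thus interior to $B$ and solves (1) at $\theta_T$.

By (ii) again, the values of $F_T,V_T,M_T$ at $(\theta_T,\sigma_T)$ converge to those of $F,V,M$ at $(\theta,\tau(\theta))$. These limits are invertible by Assumption 1(h). So $\theta_T$ is eventually $T$-regular with $\tau_T(\theta_T)=\sigma_T$, and the three limits follow. ∎

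**Lemma 2 (Measurability).** *The set $A_T$ of $\omega\in\Omega_0$ for which all points of $\Theta$ are $T$-regular is an event. On $A_T$, $Q_T$ has a measurable minimizer over any nonempty compact subset of $\Theta$.*

*Proof.* On $A_T$, $\tau_T$ is continuous on the compact set $\Theta$. Therefore
$$A_T=\bigcup_{k\ge1}\Big\{\omega\in\Omega_0:\ \max_{\theta\in\Theta}\min_{|\tau|\le k}\Big[\,|\partial F_T/\partial\tau|+\big(k^{-1}-|\det(V_TM_T)|\big)^+\Big]=0\Big\}.$$
On $A_T$, moreover, $\tau_T(\theta)$ belongs to a closed ball $B$ if and only if $\inf_BF_T(\theta,\cdot)=\inf_{\mathbf R^m}F_T(\theta,\cdot)$. By continuity, all these extrema can be computed over countable dense sets. Thus $A_T$, $\tau_T(\theta)$ and $Q_T(\theta)$ are measurable, and (J2) applies. ∎

### B.2. Proof of Theorem 1(ii): Asymptotic normality

*Core of the proof.* Put
$$G_T(\theta):=T\,\bar\psi_T(\theta)'V_0^{-1}\bar\psi_T(\theta),\qquad \tilde\theta_T:=\theta_0-M_0^{-1}\bar\psi_T(\theta_0).$$
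On $\Omega_0$, $\tilde\theta_T\to\theta_0$, so $\tilde\theta_T\in\Theta$ for large $T$. By Lemma 3(i) below, $\bar\psi_T(\tilde\theta_T)=o(1)\,\bar\psi_T(\theta_0)$. The central limit theorem gives $\sqrt T\,\bar\psi_T(\theta_0)\xrightarrow{D}\mathcal N(0,V_0)$, and hence $G_T(\tilde\theta_T)=o_{\mathbb P}(1)$.

Now apply Lemma 3(iii) to both sides of $Q_T(\hat\theta_T)\le Q_T(\tilde\theta_T)$. The constant $D(\theta_0)$ cancels, leaving
$$G_T(\hat\theta_T)\le(1+o(1))\,G_T(\tilde\theta_T)+o(1)=o_{\mathbb P}(1).$$
Thus $\sqrt T\,\bar\psi_T(\hat\theta_T)=o_{\mathbb P}(1)$. By Lemma 3(i), this reads
$$(M_0+o(1))\sqrt T(\hat\theta_T-\theta_0)=-\sqrt T\,\bar\psi_T(\theta_0)+o_{\mathbb P}(1).$$
Since $M_0=M(\theta_0,0)$ is invertible, Slutsky's theorem completes the proof. ∎

**Lemma 3 (Expansions near $\theta_0$).** *On $\Omega_0$, for any sequence $\theta_T\to\theta_0$ in $\Theta$,*

*(i) $\bar\psi_T(\theta_T)=\bar\psi_T(\theta_0)+(M_0+o(1))(\theta_T-\theta_0)$;*

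*(ii) $\bar\psi_T(\theta_T)=-(V_0+o(1))\,\tau_T(\theta_T)$;*

*(iii) $Q_T(\theta_T)=(1+o(1))\,G_T(\theta_T)+D(\theta_0)+o(1)$.*

*If the $\theta_T$ are measurable, so are the remainders, which are then also $o_{\mathbb P}(1)$.*

*Proof.* By Lemma 1, $\tau_T:=\tau_T(\theta_T)\to0$, and $U$ contains a neighborhood of $(\theta_0,0)$. Lemma 1(ii) therefore gives, uniformly in $s\in[0,1]$,
$$M_T(\theta_0+s(\theta_T-\theta_0),0)\to M_0,\qquad V_T(\theta_T,s\tau_T)\to V_0 .$$
Since $M_T(\cdot,0)$ is the Jacobian of $\bar\psi_T$, integrating the first limit over $s$ gives (i). The second limit and the first identity in (3) give (ii).

Next, $F_T(\theta_T,\tau_T)\to1$ and $V_0$ is positive definite. The second identity in (3), followed by (ii), yields
$$2K_T(\theta_T)=(2+o(1))\,[1-F_T(\theta_T,\tau_T)]=(1+o(1))\,\tau_T'V_0\tau_T=(1+o(1))\,G_T(\theta_T)/T .$$
Multiply by $T$ and add $D_T(\theta_T)=D(\theta_0)+o(1)$ to obtain (iii). The remainders are given by the integrals and ratios just described (with $0/0:=1$), so they are measurable. ∎

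This completes the proof of Theorem 1.

### B.3. Proof of Theorem 2

Put $R:=R(\theta_0)$, $Z_T:=-M_0^{-1}\sqrt T\,\bar\psi_T(\theta_0)$ and $\|x\|^2:=x'\Sigma_0^{-1}x$. The projection onto $\ker R$ that is orthogonal for this norm is $\Pi:=I-\Sigma_0R'(R\Sigma_0R')^{-1}R$. Since $Z_T\xrightarrow{D}\mathcal N(0,\Sigma_0)$,
$$W_T:=\|Z_T-\Pi Z_T\|^2=Z_T'R'(R\Sigma_0R')^{-1}RZ_T\xrightarrow{D}\chi^2_q .$$
We show that each statistic equals $W_T+o_{\mathbb P}(1)$. If $\theta_T\to\theta_0$ a.s. and $h_T:=\sqrt T(\theta_T-\theta_0)=O_{\mathbb P}(1)$, Lemma 3 gives
$$Q_T(\theta_T)=\|h_T-Z_T\|^2+D(\theta_0)+o_{\mathbb P}(1),\qquad
\sqrt T\,\tau_T(\theta_T)=-V_0^{-1}M_0(h_T-Z_T)+o_{\mathbb P}(1). \tag{4}$$

*The constrained estimator.* The constraint set is compact and contains $\theta_0$. So the argument of Section B.1 shows that $\check\theta_T$ exists and tends to $\theta_0$ a.s. The bound $Q_T(\check\theta_T)\le Q_T(\theta_0)=O_{\mathbb P}(1)$ and Lemma 3 give $\check h_T:=\sqrt T(\check\theta_T-\theta_0)=O_{\mathbb P}(1)$. Then $r(\check\theta_T)=0$ implies $R\check h_T=o_{\mathbb P}(1)$, that is, $\check h_T=\Pi\check h_T+o_{\mathbb P}(1)$.

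By the implicit function theorem, there is a continuous map $g$ from a neighborhood of $0$ in $\ker R$ into the constraint set, with $g(u)=\theta_0+u+o(|u|)$. Compare $\check\theta_T$ with $g(\Pi Z_T/\sqrt T)$. By Pythagoras' theorem and (4),
$$\|\check h_T-\Pi Z_T\|^2+W_T=\|\check h_T-Z_T\|^2+o_{\mathbb P}(1)\le W_T+o_{\mathbb P}(1).$$
Hence $\check h_T=\Pi Z_T+o_{\mathbb P}(1)$.

*The Wald, ALR and ET statistics.* Theorem 1(ii) gives $\sqrt T\,r(\hat\theta_T)=RZ_T+o_{\mathbb P}(1)$, which settles $\mathrm{Wald}_T$. The claims for $\mathrm{ALR}_T=Q_T(\check\theta_T)-Q_T(\hat\theta_T)$ and for $\mathrm{ET}_T$ follow from (4), because $M_0'V_0^{-1}M_0=\Sigma_0^{-1}$.

*The LM statistic.* We first check that $\tau(\cdot)$ is continuous. Fix an $\omega\in\Omega_0$ and let $\theta_n\to\theta$. Lemma 1(iii), applied to constant sequences, provides $T_n\uparrow\infty$ with $\tau_{T_n}(\theta_n)-\tau(\theta_n)\to0$. It also gives $\tau_{T_n}(\theta_n)\to\tau(\theta)$, so $\tau(\theta_n)\to\tau(\theta)$. Consequently, a.s. for large $T$, $(\check\theta_T,\tau_T(\check\theta_T))\in\mathbf S$ and $\check\theta_T\in N$.

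At this point, under Assumption 2, every first partial derivative of $F_T$, $\partial F_T/\partial\tau$, $V_T$ and $M_T$ is bounded by a constant times
$$\frac1T\sum_{t=1}^T\ \sup_{(\theta,\tau)\in\mathbf S,\ \theta\in N}e^{\tau'\psi_t(\theta)}\,\big(1+b(X_t)^3\big).$$
This average is a.s. $O(1)$ by the strong law. As $F_T,V_T,M_T$ have invertible limits there, the implicit function theorem and the chain rule give $\partial D_T(\check\theta_T)/\partial\theta=O(1)$.

Finally, (1) implies $\partial K_T/\partial\theta=-M_T'\tau_T/F_T$. The multiplier exists for large $T$ by Lagrange's theorem, and (4) gives
$$\sqrt T\,R(\check\theta_T)'\check\gamma_T=\frac1{2\sqrt T}\frac{\partial Q_T(\check\theta_T)}{\partial\theta}=\Sigma_0^{-1}(\Pi Z_T-Z_T)+o_{\mathbb P}(1).$$
Therefore $\mathrm{LM}_T=W_T+o_{\mathbb P}(1)$. ∎
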